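# A short proof that the HoTT book reals are the Euclidean reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booij proved that the higher inductive-inductive reals of the HoTT book coincide with the Euclidean reals of Escardó and Simpson, the least Cauchy complete subset of the Dedekind reals containing the rationals. We derive both directions of his theorem from one explicit formula for the graph of the comparison map. The proof needs no fixed point theorem and none of the book's metric theory of its reals. It also removes two hypotheses, which answers the two questions that Booij left open.

## 1. Introduction

Call a subset of the Dedekind reals $\mathbb R$ *admissible* if it contains $\mathbb Q$ and is Cauchy complete. The *Euclidean reals* of Escardó and Simpson [3] are the least admissible subset. The *HoTT book reals* [5, §11.3] are freely generated by rationals and limits, simultaneously with a closeness relation. In Booij's formulation [1], they are the homotopy-initial Cauchy structure. The book conjectured that the two notions agree [5, Notes to Chapter 11].

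### Previous results

Booij [1] proved the conjecture in two forms.

**(a)** *Assuming propositional resizing, the Euclidean reals are initial among Cauchy structures whose underlying type is a set* [1, §4].

The proof applies a version of Pataraia's fixed point theorem to a directed-complete poset of subsets that carry a unique partial morphism. Partial morphisms are constructed, verified and proved unique three times: on $\mathbb Q$, on directed unions, and after adjoining one layer of limits.

**(b)** *If the HoTT book reals exist, they form the least admissible subset* [1, §3].

This argument is short, but it imports from the book that these reals are Cauchy complete and embed in $\mathbb R$. Those facts rest on a long analysis of closeness, in which an auxiliary relation is constructed by a double higher inductive-inductive recursion [5, §11.3.2]. The developments of Gilbert [4] and Brough [2] also use that auxiliary relation.

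These are the simplest previous proofs known to me. Booij asks whether (a) holds for arbitrary types rather than sets, and what can be proved without resizing if one is only given a least admissible subset [1, §5].

### What is new

**Theorem 1.** The following hold without propositional resizing, choice or excluded middle.

* **(a)** If $E$ is a least admissible subset of $\mathbb R$, then for every Cauchy structure $S$, not necessarily a set, the type of morphisms $E\to S$ is contractible.
* **(b)** If $H$ is a homotopy-initial Cauchy structure, then the unique morphism $H\to\mathbb R$ is an isomorphism of Cauchy structures onto a least admissible subset.

This contains both of Booij's results, and part (a) answers both of his questions. The main contribution is the proof. For any Cauchy structure $S$, we write down the graph of a morphism from an admissible subset to $S$. Restricting this morphism gives the map in (a). Taking $S=H$ gives the inverse in (b). One construction thus replaces both the fixed point argument and the double recursion.

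The formula for the graph is an instance of the familiar double-orthogonal construction, as in Birkhoff's polarities and Girard's linear logic. Constant approximations, and estimates like (2) below, already occur in [1, §4.4]. The proof of Lemma 3(i) adapts the book's proof that its reals form a set.

## 2. Definitions

We work in Martin-Löf type theory with function extensionality, propositional extensionality and propositional truncation. A subset is a proposition-valued predicate, identified with its total type. The letters $q,r$ range over $\mathbb Q$, and $\varepsilon,\delta,\eta$ over the positive rationals $\mathbb Q_+$. The definitions are those of [1].

Let $S$ be a type with proposition-valued relations $\sim_\varepsilon$. A (Cauchy) *approximation* in $S$ is a family $s:\mathbb Q_+\to S$ such that $s_\delta\sim_{\delta+\eta}s_\eta$ for all $\delta,\eta$.

A *Cauchy structure* is such a type together with a map $\operatorname{rat}:\mathbb Q\to S$, a map $\lim$ from approximations to $S$, and a map
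$$\operatorname{eq}:\prod_{u,v:S}\big((\forall\varepsilon.\ u\sim_\varepsilon v)\to u=v\big).$$
For all approximations $s,t$ it must satisfy:

* **(C1)** if $|q-r|<\varepsilon$, then $\operatorname{rat}q\sim_\varepsilon\operatorname{rat}r$;
* **(C2)** if $\operatorname{rat}q\sim_\varepsilon t_\delta$, then $\operatorname{rat}q\sim_{\varepsilon+\delta}\lim t$;
* **(C3)** if $s_\delta\sim_\varepsilon\operatorname{rat}r$, then $\lim s\sim_{\varepsilon+\delta}\operatorname{rat}r$;
* **(C4)** if $s_\delta\sim_\varepsilon t_\eta$, then $\lim s\sim_{\varepsilon+\delta+\eta}\lim t$.

No reflexivity, symmetry or triangle inequality is assumed. The operation $\lim$ need not even send a constant approximation to its value.

A *morphism* of Cauchy structures is a map $f$ with witnesses of:

* **(M1)** $u\sim_\varepsilon v$ implies $f(u)\sim_\varepsilon f(v)$;
* **(M2)** $f(\operatorname{rat}q)=\operatorname{rat}q$;
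* **(M3)** $f(\lim s)=\lim(f\circ s)$, where $f\circ s$ is an approximation by (M1);
* **(M4)** $\operatorname{ap}_f(\operatorname{eq}(u,v,h))=\operatorname{eq}(f(u),f(v),h')$, where $h'$ is obtained from $h$ by (M1).

Identities and composites of morphisms are morphisms. A Cauchy structure $H$ is *homotopy-initial* if the type of morphisms $H\to S$ is contractible for every Cauchy structure $S$.

We use two standard facts.

**Fact A** [5, §11.2]. The Dedekind reals $\mathbb R$ are a set and an archimedean ordered field, with the usual absolute value. Put $x\sim_\varepsilon y$ when $|x-y|<\varepsilon$. Then every approximation $x$ has a unique limit, characterized by $|x_\delta-\lim x|\le\delta$ for all $\delta$.

**Fact B** [5, Theorem 7.2.2]. A type carrying a reflexive, proposition-valued relation that implies equality is a set.

By Fact A, $\mathbb R$ is a Cauchy structure: the archimedean property gives $\operatorname{eq}$, (C1) is trivial, and the triangle inequality gives (C2)–(C4).

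A subset $A\subseteq\mathbb R$ is *admissible* if it contains $\mathbb Q$ and the limit of every approximation with values in $A$. It then inherits a Cauchy structure, and inclusions between admissible subsets are morphisms. An admissible subset is *least* if it is contained in every admissible subset. As in [1, §§2.3, 2.5], "least" and "homotopy-initial" refer to subsets and structures in any universe.

## 3. The graph of the comparison map

**Proposition 2.** For every Cauchy structure $S$, there are an admissible subset $D\subseteq\mathbb R$ and a map $f:D\to S$ satisfying (M1)–(M3).

*Proof.* We construct the graph of $f$ inside $\mathbb R\times S$. Write $\hat q=(q,\operatorname{rat}q)$. An approximation in $\mathbb R\times S$ means a family whose two components are approximations, and its $\lim$ is taken componentwise.

Define a proposition-valued relation on pairs by
$$(x,s)\lhd(y,t)\quad:\Longleftrightarrow\quad\forall\varepsilon.\ \big(|x-y|<\varepsilon\ \Rightarrow\ s\sim_\varepsilon t\big).$$
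Thus (M1) says that any two points of the graph are related by $\lhd$.

**Step 1: properties of $\lhd$.** By $\operatorname{eq}$,
$$(x,s)\lhd(x,t)\ \Longrightarrow\ s=t.\tag{1}$$
For approximations $a,b$ in $\mathbb R\times S$, we claim that
$$(\forall\delta.\ a_\delta\lhd b_\delta)\ \Longrightarrow\ \lim a\lhd\lim b.\tag{2}$$
Write $a_\delta=(x_\delta,s_\delta)$ and $b_\delta=(y_\delta,t_\delta)$, and suppose $|\lim x-\lim y|<\varepsilon$. Since the goal is a proposition, we may take $\delta$ with $|\lim x-\lim y|<\varepsilon-4\delta$. Then $|x_\delta-y_\delta|<\varepsilon-2\delta$, so $s_\delta\sim_{\varepsilon-2\delta}t_\delta$. Now (C4) gives $\lim s\sim_\varepsilon\lim t$, which proves (2).

If $p\lhd p$, the constant family $\bar p$ with value $p$ is an approximation. Call $p$ *stable* if $p\lhd p$ and $\lim\bar p\lhd p$. This is a proposition. The pairs $\lim\bar p$ and $p$ have the same real component, so (1) gives $\lim\bar p=p$ when $p$ is stable. Taking one family in (2) to be constant, we obtain, for stable $p$ and any approximation $a$,
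$$(\forall\delta.\ a_\delta\lhd p)\Rightarrow\lim a\lhd p,\qquad(\forall\delta.\ p\lhd a_\delta)\Rightarrow p\lhd\lim a.\tag{3}$$

**Step 2: the graph.** Define
$$B=\{\,p\mid p\text{ is stable and }\hat q\lhd p\text{ for all }q\,\},$$
$$G=\{\,p\in B\mid p\lhd b\text{ for all }b\in B\,\}.$$
Since $G\subseteq B$, we have
$$p\lhd p'\quad\text{for all }p,p'\in G.\tag{4}$$

*$G$ contains every $\hat r$.* By (C1), $\hat q\lhd\hat r$ for all $q$, including $q=r$. Applying (C3) to $\operatorname{rat}r\sim_{\varepsilon/2}\operatorname{rat}r$ with $\delta=\varepsilon/2$ gives $\lim\overline{\operatorname{rat}r}\sim_\varepsilon\operatorname{rat}r$ for every $\varepsilon$. So $\hat r$ is stable and lies in $B$. It then lies in $G$ by the definition of $B$.

*$G$ is closed under $\lim$.* Let $a$ be an approximation with values in $G$, and put $\ell=\lim a$.

1. For each $b\in B$, we have $a_\delta\lhd b$ for all $\delta$. So $\ell\lhd b$ by (3).
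2. For each $q$, we have $\hat q\lhd a_\delta$ for all $\delta$. So $\hat q\lhd\ell$ by (3).
3. We have $a_\delta\lhd a_\delta$ for all $\delta$. So $\ell\lhd\ell$ by (2), and $\bar\ell$ is an approximation.
4. Since $a_\delta\in B$, item 1 gives $\ell\lhd a_\delta$ for all $\delta$. So $\lim\bar\ell\lhd\ell$ by (2).

Items 2–4 say that $\ell\in B$, and item 1 then says that $\ell\in G$.

**Step 3: the map.** For $x:\mathbb R$, put
$$D(x)=\sum_{s:S}\big((x,s)\in G\big).$$
By (4) and (1), any two elements of $D(x)$ have equal first components. Membership in $G$ is a proposition, so the two elements are equal. Thus $D$ is a subset of $\mathbb R$. For $x\in D$, let $f(x)$ be the unique $s$ with $(x,s)\in G$.

Property (M1) is (4). Since $\hat q\in G$, we have $q\in D$ and $f(q)=\operatorname{rat}q$.

Finally, let $x$ be an approximation in $D$. By (M1), the family $(x_\delta,f(x_\delta))$ is an approximation with values in $G$. Hence $(\lim x,\lim(f\circ x))\in G$. This says that $\lim x\in D$ and $f(\lim x)=\lim(f\circ x)$. ∎

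## 4. Proof of Theorem 1

The next lemma deals with the path data in a morphism and with uniqueness.

**Lemma 3.** Let $A$ be admissible and let $S$ be any Cauchy structure.

* **(i)** If $f:A\to S$ satisfies (M1), then $f(x)=t$ is a proposition for all $x\in A$ and $t:S$.
* **(ii)** For a map $f:A\to S$, being a morphism is a proposition, and it follows from (M1)–(M3).
* **(iii)** For morphisms $f,g:A\to S$, the equalizer $\{x\in A\mid f(x)=g(x)\}$ is admissible.

*Proof.* (i) Let $S_0=\{s:S\mid\forall\varepsilon.\ s\sim_\varepsilon s\}$. Being a subset, $S_0$ has the same identity types as $S$. The relation $\forall\varepsilon.\ s\sim_\varepsilon t$ is reflexive on $S_0$ and implies equality, so $S_0$ is a set by Fact B. By (M1), $f(x)\in S_0$. Given two paths $f(x)=t$, either one shows that $t\in S_0$, so the two paths are equal.

(ii) The type (M1) is a proposition. Given (M1), part (i) shows that (M2) and (M3) are propositions. It also shows that (M4) is contractible, because (M4) equates elements of a proposition.

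(iii) The equalizer is a subset by (i), and it contains $\mathbb Q$ by (M2). If $x$ is an approximation in it, then $f\circ x=g\circ x$ by function extensionality. Hence $f(\lim x)=g(\lim x)$ by (M3). ∎

In particular, the map in Proposition 2 is a morphism.

**Proof of Theorem 1(a).** Take $f:D\to S$ from Proposition 2. Since $E$ is least, $E\subseteq D$, so $f$ restricts to a morphism $E\to S$.

The equalizer of any two morphisms $E\to S$ is admissible by Lemma 3(iii), so it is all of $E$. The two underlying maps are therefore equal, and by Lemma 3(ii) so are the morphisms. The type of morphisms is thus an inhabited proposition, so it is contractible. ∎

**Proof of Theorem 1(b).** Let $i:H\to\mathbb R$ be the unique morphism. For any admissible $A$ there is a morphism $H\to A$, and its composite with the inclusion must equal $i$. So $i$ takes values in every admissible subset, and is a morphism into each of them.

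Apply Proposition 2 with $S=H$ to obtain a morphism $f:D\to H$. The composite $f\circ i$ is an endomorphism of $H$, so $f\circ i=\mathrm{id}_H$. Put
$$E=\{x\in D\mid i(f(x))=x\}.$$
This is the equalizer of two morphisms $D\to\mathbb R$, so it is admissible by Lemma 3(iii). Hence $i$ takes values in $E$, and $i:H\to E$ and $f|_E:E\to H$ are mutually inverse morphisms.

Every element of $E$ is a value of $i$, so it lies in every admissible subset. Thus $E$ is least. ∎

## 5. Consequences and scope

**The metric theory of the HoTT book reals.** Theorem 1(b) shows that $H$ is a set, that $i$ is an embedding, and that
$$u\sim_\varepsilon v\iff|i(u)-i(v)|<\varepsilon.$$
Reflexivity, symmetry, roundedness and the triangle inequality for $H$ follow from those for $\mathbb R$. Since $i$ preserves $\lim$, the operation $\lim$ of $H$ computes limits, so $H$ is Cauchy complete. The earlier proof of (b) needed these facts as inputs.

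**The book's own presentation.** Part (b) also holds directly for the type $\mathbb R_c$ given by the rules of [5, §11.3]. Its recursion principle gives the canonical map $i:\mathbb R_c\to\mathbb R$ with (M1)–(M3), and (M4) holds because $\mathbb R$ is a set.

The proof of (b) used initiality for only two further statements: that $i(u)\in A$ for admissible $A$, and that $f(i(u))=u$. Both are propositions, the second by Lemma 3(i). Both hold for $u=\operatorname{rat}q$ by (M2), and both pass to limits by (M3). They therefore hold for all $u$ by $\mathbb R_c$-induction, and the rest of the proof is unchanged.

**Resizing.** Assume propositional resizing, so that every proposition is equivalent to one in the lowest universe. The intersection of all admissible subsets valued in that universe is admissible, and by resizing it is least. Theorem 1(a) then shows that the Euclidean reals are homotopy-initial among all Cauchy structures. Restricting to sets gives the theorem of [1, §4.4].

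**Universes.** Without resizing, Theorem 1 says that a least admissible subset exists if and only if a homotopy-initial Cauchy structure exists, and that they then agree. It does not assert that either exists.

If a universe $\mathcal V$ contains $\mathbb R$, $S$ and the values of the relations $\sim_\varepsilon$, then $B$, $G$ and $D$ are $\mathcal V$-valued. So the theorem also holds with all structures and subsets confined to a single universe containing $\mathbb R$.

**The interval object.** Booij's application follows just as in [1, §2.5]. Escardó and Simpson [3] proved that, in any elementary topos with a natural numbers object, the interval $[-1,1]$ of the Euclidean reals is an interval object. That is, with the operation $(x+y)/2$ and the points $\pm1$, it is the initial bipointed cancellative iterative midpoint algebra.

In univalent type theory with resizing, the sets of a universe form such a topos [5, Theorem 10.1.12]. Transporting along the isomorphism of Theorem 1(b) shows that the interval of the HoTT book reals is an interval object there. The theorem of Escardó and Simpson is used only for this application, and plays no part in the proof of Theorem 1.

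## References

1. A. B. Booij, *The HoTT book reals coincide with the Euclidean reals*, arXiv:1706.05956. Section numbers refer to the revised version with this title.
2. J. Brough, *Formalizing the Real Numbers in Homotopy Type Theory with Cubical Agda*, honors thesis, University of Utah, 2026. arXiv:2604.24782.
3. M. H. Escardó and A. K. Simpson, *A universal characterization of the closed Euclidean interval*, Proceedings of the 16th IEEE Symposium on Logic in Computer Science, 2001, 115–125.
4. G. Gilbert, *Formalising real numbers in homotopy type theory*, Proceedings of Certified Programs and Proofs, 2017. arXiv:1610.05072.
5. The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.
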